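\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Smaller isometric-universal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a graph on $O(2.39^n)$ vertices that contains an isometric copy of every $n$-vertex graph. This improves the bound $3^{n+O(\log^2 n)}$ of Esperet, Gavoille and Groenland. The proof rests on a trade-off: either distance vectors are concentrated on two consecutive values and can be compressed, or they reveal a separator. We also show that $2^{n/2+o(n)}$ vertices, which is optimal, suffice to preserve all distances up to 3 exactly and all other distances up to an additive error of 2.
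\end{abstract}

\maketitle

\section{Introduction}

\subsection{Universal graphs}

A subgraph $G$ of a graph $H$ is \emph{isometric} if $d_G(u,v)=d_H(u,v)$ for all $u,v\in V(G)$. The graph $H$ is \emph{isometric-universal} for a class $\mathcal C$ if every member of $\mathcal C$ has an isometric copy in $H$. We write $\mathcal G_n$ for the class of $n$-vertex graphs.

If one only asks for induced copies, the smallest order of a universal graph for $\mathcal G_n$ is known asymptotically. Moon~\cite{Moon} proved the lower bound $2^{(n-1)/2}$, Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} matched it up to a constant factor, and Alon~\cite{Alon} up to a factor $1+o(1)$. Isometric subgraphs are induced, so Moon's bound also applies to isometric-universal graphs. Winkler asked whether these can have exponential order. Esperet, Gavoille and Groenland~\cite{EGG} showed that they can, with $3^{n+O(\log^2 n)}$ vertices, and we know of no better bound in the literature (see also~\cite{BDG}). They raised the following problem.

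\begin{question}[\cite{EGG}]\label{q}
What is the smallest $c$ such that $\mathcal G_n$ has an isometric-universal graph on $2^{cn+o(n)}$ vertices? Is it $c=\frac12$?
\end{question}

Our main result lowers the upper bound on $c$ from $\log 3\approx1.585$ to $1.255$. (All logarithms are binary.)

\begin{theorem}\label{thm:main}
The class $\mathcal G_n$ has an isometric-universal graph on at most $2^{1.255n+o(n)}=O(2.39^n)$ vertices.
\end{theorem}

We do not settle Question~\ref{q}. However, we reach the exponent $\frac12$ when a small error is allowed on distances larger than 3.

\begin{theorem}\label{thm:opt}
There is a graph $H$ on $2^{n/2+o(n)}$ vertices in which every $G\in\mathcal G_n$ has an induced copy such that, for all $u,v\in V(G)$,
\[
d_H(u,v)\ge\min(d_G(u,v),3)\qquad\text{and}\qquad d_H(u,v)\ge d_G(u,v)-2 .
\]
In particular, $H$ is isometric-universal for the $n$-vertex graphs of diameter at most $3$.
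\end{theorem}

The exponent is optimal even for the last assertion. This follows from Moon's bound, since adding a universal vertex to any graph gives a graph of diameter at most 2. In the terminology of Baucher, Dross and Gavoille~\cite{BDG}, the first inequality says that $H$ is 2-isometric-universal for $\mathcal G_n$.

As in~\cite{EGG}, our universal graphs come from labellings, which we now describe.

\subsection{Labelling schemes}

A \emph{labelling} of a finite class $\mathcal C$ assigns a label $\phi_G(v)$ to each vertex $v$ of each $G\in\mathcal C$. Its \emph{size} is the logarithm of the total number of labels used. Its \emph{host} is the graph $H$ whose vertices are these labels, two distinct labels being adjacent if they appear on the ends of an edge in some graph of $\mathcal C$. The labelling has \emph{error at most $e$} if
\[
d_G(u,v)\le d_H(\phi_G(u),\phi_G(v))+e\qquad\text{for all $G\in\mathcal C$ and $u,v\in V(G)$},
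\]
and it is \emph{exact} if this holds with $e=0$. An exact labelling is injective on each graph and maps edges to edges. Its host is therefore isometric-universal for $\mathcal C$.

To bound the error we must consider all walks in the host, and the edges of such a walk may come from different graphs of $\mathcal C$. The basic way to control them is the following. Throughout, the vertices of each graph are numbered $1,2,\dots$ in an order of our choice, and labels refer to vertices by their numbers.

\begin{observation}\label{obs}
Let $z_0,\dots,z_t$ be a walk in the host from $\phi_G(u)$ to $\phi_G(v)$. Suppose that each $z_i$ records the distance from the labelled vertex to the vertex numbered $j$, and that one of these recorded values is at most $b$. Then $d_G(u,v)\le t+2b$.
\end{observation}

\begin{proof}
The recorded value changes by at most 1 along each edge of the walk. If it is at most $b$ in $z_i$, then $d_G(u,j)\le b+i$ and $d_G(v,j)\le b+t-i$.
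\end{proof}

In~\cite{EGG}, each vertex records its distances to the vertices of a path, and the base 3 comes from the three possible increments along an edge. If most of these distances take one of two consecutive values, there are far fewer possibilities. If they do not, then one of the two middle distance layers separates two large sets, and the vertices on one side need not record their distances to the other side. We show that the second saving pays for the failure of the first.

In Section~\ref{sec:frames} we introduce the decompositions that we use, and count the labels they produce. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:opt} in Section~\ref{sec:opt}. Section~\ref{sec:ccl} contains some open problems.

\section{Hierarchical decompositions with sparse leaves}\label{sec:frames}

From now on $n$ is large and all graphs to be labelled have at most $n$ vertices. We set
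\[
k=\big\lceil\sqrt{\log n}\,\big\rceil\qquad\text{and}\qquad D=\lceil\log^4 n\rceil .
\]
Let $\mathcal D_n$ be the class of connected graphs with at most $n$ vertices and diameter at most $D$. In such a graph, a set of $O(n/k)$ vertices and the distances from a given vertex to all of them can be recorded with $o(n)$ bits. The standard ball-growing argument (see~\cite{Awe}) reduces our problem to this class.

\begin{lemma}\label{lem:diam}
Let $\mathcal C$ be a hereditary class, and let $\mathcal C'$ consist of the graphs with at most $n$ vertices that belong to $\mathcal C$ after deleting at most $n/\log^2n$ vertices. If $\mathcal C\cap\mathcal D_n$ has a labelling of size $s$ and error at most $e$, then $\mathcal C'$ has a labelling of size $s+o(n)$ and error at most $e$.
\end{lemma}

\begin{proof}
Let $G\in\mathcal C'$, and let $Z$ initially be the set of deleted vertices. Pick a vertex of the remaining graph, and let $B_r$ be the ball of radius $r$ around it in that graph. The least $r$ with $|B_{r+1}|\le(1+1/\log^2n)|B_r|$ is $O(\log^3n)$. Add $B_{r+1}\setminus B_r$ to $Z$, remove $B_{r+1}$ from the graph, and repeat. At the end $|Z|\le2n/\log^2n$, and all components of $G-Z$ lie in $\mathcal C\cap\mathcal D_n$.

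The label of $v$ records $Z$ and the distances in $G$ from $v$ to the vertices of $Z$. If $v\notin Z$, it also records the index of the component of $G-Z$ containing $v$, and the label of $v$ in this component. The size is $s+o(n)$.

The set $Z$ is the same all along a walk in the host. If the walk contains the label of a vertex of $Z$, then Observation~\ref{obs} applies with $b=0$. Otherwise the index of the component is constant, and the walk projects to a walk that is no longer in the host of $\mathcal C\cap\mathcal D_n$.
\end{proof}

We call a graph \emph{sparse} if it has at most $n$ vertices and at most $k^2n$ edges. Distance labels of sublinear length for graphs with few edges were obtained in~\cite{ADKP,GKU} by hitting long shortest paths with a small set. We need an analogous statement for hosts. We start from the same idea, and add enough information to the labels to control walks that mix different graphs.

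\begin{lemma}\label{lem:sparse}
The class of sparse graphs has an exact labelling of size $o(n)$.
\end{lemma}

\begin{proof}
A sparse graph has at most $n/\log^2n$ vertices of degree more than $D$. By Lemma~\ref{lem:diam}, it is thus enough to label the graphs $G\in\mathcal D_n$ of maximum degree at most $D$.

By a \emph{triple} we mean $(w,v,i)$ with $w,v\in V(G)$ and $i$ an integer such that $d(w,v)\le i\le D$. Let
\[
I(w,v,i)=\{z: d(w,z)+d(z,v)\le i\}.
\]
Given $L\subseteq V(G)$, call the triple \emph{open} if $I(w,v,i)$ is disjoint from $L$, and \emph{closed} otherwise. For each closed triple, fix a \emph{witness} in $I(w,v,i)\cap L$. For each open triple $(w,z,j)$, let $X(w,z,j)$ be the set of witnesses of the closed triples $(w,v',i+1)$ such that
\[
\text{$v'$ has a neighbour $v$ for which $(w,v,i)$ is open and } j+d(z,v)\le i .
\]
The \emph{table} of a vertex $z$ has an entry $(w,j)$ for each open triple $(w,z,j)$. Attached to this entry, it has a further entry $(p,d(w,p))$ for each $p\in X(w,z,j)$.

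We first choose $L$ so that most tables are short. In the definition of $X(w,z,j)$ we have $z\in I(w,v,i)$. Given $(w,v,i)$ and $z$, there are at most $D+1$ choices for $j$ and $D$ choices for $v'$. Hence the tables have at most $3D^2\sum|I(w,v,i)|$ entries in total, where the sum is over all open triples.

Put each vertex in $L$ independently with probability $1/k$. A triple with $|I(w,v,i)|=m$ contributes in expectation $m(1-1/k)^m\le ke^{-m/(2k)}$ to the sum, and $m>d(w,v)$. Let $r=\lfloor\log n/(2\log D)\rfloor$. At most $2D^r\le2\sqrt n$ vertices are within distance $r$ of $w$, so the expected number of entries is at most
\[
3D^2(D+1)k\big(2n^{3/2}+n^2e^{-r/(2k)}\big).
\]
This is $o(n^2/\log^4n)$, because $r/k=\Omega(\sqrt{\log n}/\log\log n)$. By Markov's inequality we can fix $L$ with $|L|\le3n/k$ and at most $n^2/\log^4n$ entries in total. The set $Z$ of vertices whose table has more than $n/\log^2n$ entries then has size at most $n/\log^2n$.

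The label of a vertex records its number, the sets $L$ and $Z$, and its distances to the vertices of $L\cup Z$. If the vertex is not in $Z$, the label also records its table. This takes $o(n)$ bits.

To prove exactness, consider a walk $z_0,\dots,z_t$ in the host from $\phi_G(w)$ to $\phi_G(u)$. We show that $d_G(w,u)\le t$. We may assume that $t\le D$. The sets $L$ and $Z$ are constant along the walk, so by Observation~\ref{obs} we may also assume that every $z_i$ contains a table. For $p\in L$, let $z_i(p)$ be the distance to $p$ recorded in $z_i$. We claim that for each $i$, one of the following holds:
\begin{enumerate}
\item[(a)] $z_0(p)+z_i(p)\le i$ for some $p\in L$;
\item[(b)] the table of $z_i$ contains $(w,i)$, and every entry $(p,\alpha)$ attached to it satisfies $\alpha=z_0(p)$.
\end{enumerate}
For $i=0$, (a) holds if $w\in L$ and (b) holds otherwise. If (a) holds for $i$, then it holds for $i+1$ with the same $p$.

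Now suppose that (b) holds for some $i<t$. Let $zz'$ be an edge of a graph $G'$ whose ends are labelled $z_i$ and $z_{i+1}$. In $G'$, the triple $(w,z,i)$ is open, and so $(w,z',i+1)$ is a triple. If it is open, then $X(w,z',i+1)\subseteq X(w,z,i)$ by the triangle inequality, and (b) holds for $i+1$. If it is closed, then its witness $p$ lies in $X(w,z,i)$. By (b),
\[
z_0(p)+z_{i+1}(p)=d_{G'}(w,p)+d_{G'}(p,z')\le i+1,
\]
so (a) holds for $i+1$. This proves the claim. For $i=t$, each of (a) and (b) implies $d_G(w,u)\le t$.
\end{proof}

Following~\cite{EGG}, a \emph{hierarchical decomposition} of $G$ is a partition of $V(G)$ into \emph{bags} indexed by the nodes of a rooted tree, such that for each edge, the bag of one end is an ancestor of the bag of the other. A bag is its own ancestor, and we allow empty bags.

A \emph{frame} of a graph $G\in\mathcal D_n$ consists of the following two objects.
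\begin{itemize}
\item A hierarchical decomposition with at most 24 bags and height between 1 and 5, in which every leaf bag induces a sparse graph. The other bags are called \emph{inner}.
\item A forest in $G$ that spans the union of the inner bags and has at most $3n/k$ components. Each component is either a \emph{strand}, that is, a $k$-vertex path inside a single non-root bag, or a rooted tree. In each rooted tree, the root and all vertices that have a child lie in the root bag.
\end{itemize}
For an inner bag $S$, let $S^\circ$ be the set of its vertices that are not on a strand.

A function $f:V(G)\to\{0,\dots,D\}$ is \emph{Lipschitz} if it changes by at most 1 along each edge. The functions $d_G(v,\cdot)$ are Lipschitz. A \emph{window} is a set of two consecutive integers. For $S\subseteq V(G)$, define
\[
\tau_f(S)=\min_{W}\big|\{v\in S:f(v)\notin W\}\big|\qquad\text{and}\qquad\tau(S)=\max_f\tau_f(S),
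\]
where $W$ ranges over all windows and $f$ over all Lipschitz functions. If $S_1,\dots,S_j$ are disjoint subsets of $Q$, then using the best window for $Q$ in each of them gives
\begin{equation}\label{eq:super}
\tau_f(S_1)+\dots+\tau_f(S_j)\le\tau_f(Q)\le\tau(Q).
\end{equation}

We now fix some constants. For the numbers $x_i$ in the table below, let
\[
y_i=\frac{x_i(2+x_i)}{1+x_i+x_i^2},\qquad \ell_i=\log(2+x_i),\qquad \delta_i=\log\frac{2+y_i}{2+x_i},\qquad\lambda_i=\log\frac1{y_i}.
\]
The $x_i$ are exact, and the other values are rounded to four decimal places.
\[
\begin{array}{c|cccc}
i&x_i&\ell_i&\delta_i&\lambda_i\\\hline
1&0.49&1.3161&0.1196&0.5039\\
2&0.28&1.1890&0.1155&1.0894\\
3,\,4&0.18&1.1243&0.0921&1.6275
\end{array}
\]
A \emph{branch} of a frame is the sequence $S_0,\dots,S_j$ of inner bags on a path from the root to a leaf, so $j\le 4$. The \emph{cost} of the frame is the maximum, over all branches and all Lipschitz functions $f$, of
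\begin{equation}\label{eq:cost}
|S_0|\log3+\sum_{i=1}^j\Big(\ell_i|S_i|+\delta_i|S_i^\circ|+\lambda_i\tau_f(S_i)\Big).
\end{equation}

The next lemma turns frames into labels. Its exactness part extends the argument of~\cite[Section~3]{EGG}. Its counting part is a weighted form of the coding of distances by their increments along a tree, used in~\cite{AGHP,EGG}.

\begin{lemma}\label{lem:frame}
If every graph in $\mathcal D_n$ has a frame of cost at most $C$, then $\mathcal D_n$ has an exact labelling of size at most $C+o(n)$.
\end{lemma}

\begin{proof}
We first number the vertices so that the frame has a short description. Partition the edges of each rooted tree of the frame into subtrees with at most $2k$ edges, all but at most one of which have at least $k$ edges. To do so, repeatedly take a deepest vertex with at least $k$ edges below it, and cut off its children with their descendants, one child at a time, until at least $k$ edges have been collected. There are $O(n/k)$ subtrees in total.

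This partitions $V(G)$ into \emph{pieces} of four kinds: the subtrees, each without its top vertex; the roots of the rooted trees; the strands; and the single vertices of the leaf bags. The \emph{type} of a piece specifies its kind, its shape (for a subtree, as a rooted tree including the top vertex), and the bag of each of its vertices. It does not specify which vertex of $G$ the top vertex is. There are $2^{O(k)}=n^{o(1)}$ types.

The \emph{template} of the frame consists of the tree indexing the bags and the number of pieces of each type. There are $2^{o(n)}$ templates. We number the vertices piece by piece, with the pieces sorted by type and a fixed order inside the pieces of each type. The template then determines the bags and the pieces, with their shapes, in terms of the numbers.

For a vertex $v$, let $Y(v)$ be the union of the inner bags that are ancestors of its bag. The label of $v$ records the template, the number of $v$, and the distances in $G$ from $v$ to the vertices of $Y(v)$. If $v$ lies in a leaf bag $B$, it also records the label of $v$ in $G[B]$ given by Lemma~\ref{lem:sparse}.

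\smallskip
\emph{Exactness.} Consider a walk of length $t$ in the host from $\phi_G(u)$ to $\phi_G(v)$. The template is constant along the walk, and of any two consecutive bags one is an ancestor of the other. Hence a visited bag $B$ of minimum depth is an ancestor of all visited bags. If $B$ is inner, then all labels on the walk record the distances to the vertices of $B$, and Observation~\ref{obs} applies with $b=0$. If $B$ is a leaf, then the walk stays in $B$, and Lemma~\ref{lem:sparse} gives $t\ge d_{G[B]}(u,v)\ge d_G(u,v)$.

\smallskip
\emph{Size.} Fix a template and a branch $S_0,\dots,S_j$, and let $Y$ be the union of these bags. Let $\mathcal F$ be the set of restrictions to $Y$ of Lipschitz functions on graphs with this template. Each set $Y(v)$ is contained in the union of a branch, so it suffices to prove that $|\mathcal F|\le2^{C+o(n)}$. The quantity~\eqref{eq:cost} is at most $C$ for each $f\in\mathcal F$, so this follows from
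\begin{equation}\label{eq:kraft}
\sum_{f\in\mathcal F}\ \prod_{i=1}^jy_i^{\tau_f(S_i)}\le2^{o(n)}\,3^{|S_0|}\prod_{i=1}^j(2+x_i)^{|S_i\setminus S_i^\circ|}(2+y_i)^{|S_i^\circ|}.
\end{equation}

To prove~\eqref{eq:kraft}, group the functions $f$ according to an optimal window $W_i$ for each $S_i$, and to their values at the roots and at the top vertex of each subtree. There are $(D+2)^{O(n/k)}=2^{o(n)}$ groups. Within a group, the summand is a product of vertex weights. A vertex of $S_0$ has weight 1. For $i\ge1$, a vertex of $S_i$ with value $\alpha$ has weight $\omega_i(\alpha)$, which is $1$ if $\alpha\in W_i$ and $y_i$ otherwise. We keep only the Lipschitz conditions inside the subtrees and strands, so that the sum is bounded by a product over the pieces.

In a subtree, the vertices outside $Y$ have no children and can be ignored. Sum over the values of the other vertices, from the leaves upwards. Given the value of its parent, a vertex has at most three possible values, and at most two of them lie in a window. So a vertex of $S_0$ contributes a factor of at most 3, and a vertex of $S_i^\circ$ with $i\ge1$ a factor of at most $2+y_i$.

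Now consider a strand in $S_i$, and let $h(\alpha)=x_i^{\operatorname{dist}(\alpha,W_i)}$ for $\alpha\in\mathbb Z$. By the definition of $y_i$,
\[
\omega_i(\alpha)\big(h(\alpha-1)+h(\alpha)+h(\alpha+1)\big)=(2+x_i)h(\alpha)\qquad\text{for all }\alpha\in\mathbb Z.
\]
Let $A$ be the 0--1 matrix indexed by $\{0,\dots,D\}$ with $A_{\alpha\beta}=1$ exactly when $|\alpha-\beta|\le1$. Let $\Omega$ be the diagonal matrix with entries $\omega_i(\alpha)$. Since $h$ is positive, the identity above shows that the nonnegative matrix $\Omega A$ has spectral radius at most $2+x_i$. So does the similar symmetric matrix $M=\Omega^{1/2}A\Omega^{1/2}$. With $\xi=\Omega^{1/2}\mathbf 1$, the strand therefore contributes
\[
\xi^{\mathsf T}M^{k-1}\xi\le(D+1)(2+x_i)^k .
\]
There are at most $n/k$ strands and $(D+1)^{n/k}=2^{o(n)}$, which proves~\eqref{eq:kraft}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

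It remains to find frames of small cost. The following lemma converts a large value of $\tau(Q)$ into a good separator of $Q$. For a weight function $\mu$ on the vertices, we write $\mu(S)=\sum_{v\in S}\mu(v)$.

\begin{lemma}\label{lem:split}
Let $G\in\mathcal D_n$ and $Q\subseteq V(G)$. Let $\mu$ and $\nu$ be weight functions on $Q$ with $\mu(v)\ge\ell\ge0$ and $\nu(v)\ge0$ for all $v$. Then $Q$ can be partitioned into sets $A,S,B$, with no edge between $A$ and $B$, such that
\[
\mu(S)+\max\big(\nu(A),\nu(B)\big)\le\frac{\mu(Q)+\nu(Q)}2-\frac\ell2\,\tau(Q).
\]
\end{lemma}

\begin{proof}
Take a Lipschitz function $f$ with $\tau_f(Q)=\tau(Q)$. For an integer $m$, let $A_m$, $S_m$ and $B_m$ be the subsets of $Q$ on which $f<m$, $f=m$ and $f>m$, respectively. No edge joins $A_m$ to $B_m$.

Let $m$ be the largest integer with $\nu(A_m)\le\nu(B_m)$, or any integer if $\nu(Q)=0$. Then $\nu(A_{m+1})\ge\nu(B_{m+1})$. For the partitions at $m$ and $m+1$, the left-hand sides of the desired inequality thus add up to
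\[
\mu(S_m\cup S_{m+1})+\nu(B_m)+\nu(A_{m+1})=\mu(S_m\cup S_{m+1})+\nu(Q).
\]
At least $\tau(Q)$ vertices of $Q$ lie outside $S_m\cup S_{m+1}$, so this sum is at most $\mu(Q)-\ell\tau(Q)+\nu(Q)$. One of the two partitions is therefore as required.
\end{proof}

In a frame, each vertex of a separator must lie on a strand or have a neighbour in the root bag. For vertices of large degree a small root bag is enough. Indeed, every $G\in\mathcal D_n$ has a non-empty set $L$ of at most $2n/k$ vertices that dominates all vertices of degree at least $k^2$. To see this, pick each vertex with probability $1/k$, then add one arbitrary vertex and all undominated vertices of degree at least $k^2$. The expected size is at most $n/k+1+ne^{-k}\le 2n/k$.

Fix such a set $L$. We call a vertex \emph{near} if it is at distance exactly 1 from $L$, and \emph{remote} if it is at distance at least 2. Remote vertices have degree less than $k^2$. They are expensive to connect to the root bag, but if there are many of them, then Lemma~\ref{lem:sparse} gives a large saving. We therefore build two frames and show that one of them is cheap.

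\begin{lemma}\label{lem:cheap}
Every $G\in\mathcal D_n$ has a frame of cost at most $1.255n+o(n)$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be a breadth-first-search forest of $G$ whose roots are the vertices of $L$. Let $R$ be the set of vertices outside $L$ with no child in $\Gamma$, and let $q=\tau(R)$. Let $a$ and $b$ be the numbers of near and remote vertices in $R$, and $a'$ and $b'$ the numbers of near and remote vertices outside $R$. Each near vertex outside $R$ has a remote descendant in $R$, and distinct near vertices have disjoint sets of descendants. Hence
\begin{equation}\label{eq:ab}
a'\le b\qquad\text{and}\qquad a+b+a'+b'\le n.
\end{equation}

Call a set \emph{path-free} if the subgraph it induces contains no path on $k$ vertices. Let $J$ be a largest path-free set of near vertices of $R$. A path-free set of $m$ vertices spans at most $km$ edges, since each edge joins a vertex to one of its fewer than $k$ ancestors in a depth-first-search forest. So a path-free set together with any set of remote vertices induces a sparse graph.

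To \emph{pack} a set $S\subseteq R$ means to choose a maximal family of disjoint $k$-vertex paths among its near vertices, and to declare them strands. The near vertices of $S$ that are left over form a path-free set, so there are at most $|J|$ of them.

In both frames below, the forest consists of the strands and of the restriction of $\Gamma$ to the remaining vertices of the inner bags. The root bag will contain $L$ and the parents of all these remaining vertices. The forest thus has at most $n/k+|L|\le3n/k$ components, of the required form.

\smallskip
\emph{The first frame.} Its tree is a path with three nodes. The root bag consists of $L$ and the near vertices outside $R$. The next bag consists of the near vertices of $R\setminus J$, and we pack it. The leaf bag consists of $J$ and all remote vertices. The cost is at most $C_1+|L|\log3$, where
\[
C_1=a'\log3+\ell_1a-(\ell_1-\delta_1)|J|+\lambda_1q .
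\]

\smallskip
\emph{The second frame.} We first define some weight functions on $R$. For $i=1,2,3$, let $\mu_i$ equal $\ell_i$ on near vertices and $\ell_i+\delta_i$ on remote vertices. Let $\nu_4$ equal $\ell_4=\ell_3$ on near vertices and $0$ on remote vertices. For $i=3,2,1$, let $\nu_i=(\mu_i+\nu_{i+1})/2$.

The root bag is $V(G)\setminus R$. Below it we decompose $R$ recursively, starting with $Q=R$ at depth 1.
\begin{itemize}
\item To decompose a set $Q$ at depth $i\le3$, apply Lemma~\ref{lem:split} with $\mu_i$, $\nu_{i+1}$ and $\ell_i$. Make $S$ a bag of depth $i$, and decompose each of $A$ and $B$ at depth $i+1$ below it.
\item To decompose a set $Q$ at depth 4, pack it. The union of its strands is a bag of depth 4, whose only child is a leaf bag containing the rest of $Q$. This leaf bag induces a sparse graph.
\end{itemize}
Finally, pack each bag of depth 1, 2 or 3. There are $1+1+2+4+8+8=24$ bags.

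Consider a branch $S_0,\dots,S_4$, and let $R=Q_1\supseteq\dots\supseteq Q_4$ be the sets from which $S_1,\dots,S_4$ were taken. For $i=1,2,3$, Lemma~\ref{lem:split} gives
\[
\mu_i(S_i)+\nu_{i+1}(Q_{i+1})\le\nu_i(Q_i)-\tfrac12\ell_i\tau(Q_i).
\]
For the same values of $i$ we have $\ell_i|S_i|+\delta_i|S_i^\circ|\le\mu_i(S_i)+\delta_i|J|$, since $S_i$ was packed. Moreover $S_4^\circ=\emptyset$ and $\ell_4|S_4|\le\nu_4(Q_4)$. Adding these inequalities, we obtain
\begin{equation}\label{eq:gain}
\sum_{i=1}^4\big(\ell_i|S_i|+\delta_i|S_i^\circ|\big)\le\nu_1(R)+(\delta_1+\delta_2+\delta_3)|J|-\frac12\sum_{i=1}^3\ell_i\tau(Q_i).
\end{equation}
The sets $S_i,\dots,S_4$ are disjoint subsets of $Q_i$, and $0\le\lambda_1\le\lambda_2\le\lambda_3=\lambda_4$. So by~\eqref{eq:super}, every Lipschitz function $f$ satisfies
\begin{equation}\label{eq:loss}
\sum_{i=1}^4\lambda_i\tau_f(S_i)\le\lambda_1\tau(Q_1)+(\lambda_2-\lambda_1)\tau(Q_2)+(\lambda_3-\lambda_2)\tau(Q_3).
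\end{equation}
From the table, $\lambda_2-\lambda_1<0.59<\ell_2/2$ and $\lambda_3-\lambda_2<0.54<\ell_3/2$. The terms in $\tau(Q_2)$ and $\tau(Q_3)$ can therefore be dropped from the sum of~\eqref{eq:gain} and~\eqref{eq:loss}. The cost of the second frame is thus at most $C_2+|L|\log3$, where
\[
C_2=(a'+b')\log3+\nu_1(R)+(\delta_1+\delta_2+\delta_3)|J|+\big(\lambda_1-\tfrac12\ell_1\big)q
\]
and
\[
\nu_1(R)=\Big(\frac{\ell_1}2+\frac{\ell_2}4+\frac{\ell_3}4\Big)a+\Big(\frac{\ell_1+\delta_1}2+\frac{\ell_2+\delta_2}4+\frac{\ell_3+\delta_3}8\Big)b\le1.2365\,a+1.197\,b .
\]

\smallskip
\emph{Averaging.} In $0.23\,C_1+0.77\,C_2$, the coefficient of $q$ is
\[
\lambda_1-0.385\,\ell_1<0.504-0.506<0,
\]
and the coefficient of $|J|$ is
\[
0.77(\delta_1+\delta_2+\delta_3)-0.23(\ell_1-\delta_1)<0.253-0.275<0 .
\]
Since $0.23\cdot1.3162+0.77\cdot1.2365<1.255$ and $\log3<1.585$, it follows that
\[
\min(C_1,C_2)\le1.255\,a+0.925\,b+1.585\,a'+1.221\,b'.
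\]
By~\eqref{eq:ab} we have $0.925\,b+1.585\,a'\le1.255(a'+b)$, and so $\min(C_1,C_2)\le1.255\,n$. As $|L|=o(n)$, one of the two frames has the required cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:cheap} and~\ref{lem:frame}, the class $\mathcal D_n$ has an exact labelling of size at most $1.255n+o(n)$. By Lemma~\ref{lem:diam}, applied to the class of all graphs, so does $\mathcal G_n$. Its host is isometric-universal for $\mathcal G_n$, and $2^{1.255}<2.387$.
\end{proof}

\section{Proof of Theorem~\ref{thm:opt}}\label{sec:opt}

We obtain the two inequalities of Theorem~\ref{thm:opt} from two separate labellings. The first is a counterpart for hosts of the 2-additive distance labels of Gawrychowski, Kosowski and Uzna\'nski~\cite{GKU}.

\begin{lemma}\label{lem:add}
The class $\mathcal G_n$ has a labelling of size $o(n)$ and error at most $2$.
\end{lemma}

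\begin{proof}
By Lemma~\ref{lem:diam} it suffices to label $\mathcal D_n$. Choose $L$ as in Section~\ref{sec:main}. The label of $v$ records $L$ and the distances from $v$ to the vertices of $L$. If $v$ is remote, it also records the label given to $v$ by Lemma~\ref{lem:sparse} in the sparse graph induced by the remote vertices.

If some label on a walk in the host records a distance of at most 1 to a vertex of $L$, apply Observation~\ref{obs} with $b=1$. Otherwise all labels on the walk belong to remote vertices, and Lemma~\ref{lem:sparse} applies.
\end{proof}

For short distances, the usual way to reach $n/2$ bits is to let only one vertex of each pair record the information about that pair. We show that this can be done without creating shortcuts. The use of the regularity lemma to restrict the possible distances between two parts comes from the enumeration of finite metric spaces~\cite{KMPS,MT}.

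Recall that a bipartite graph with parts $X,Y$ is \emph{$\eps$-regular} if the density between any subsets of sizes at least $\eps|X|$ and $\eps|Y|$ is within $\eps$ of the density between $X$ and $Y$. We use two standard facts (see~\cite{KS}).
\begin{itemize}
\item For each $\eps>0$ there is $M$ such that, for large $n$, every 3-edge-colouring of $K_n$ admits a vertex partition $V_1,\dots,V_r$ with $1/\eps\le r\le M$, whose parts differ in size by at most 1, and in which all but at most $\eps r^2$ pairs of parts are $\eps$-regular in every colour.
\item For $\eps<\frac12$, a tripartite graph whose three bipartite graphs are $\eps$-regular of density at least $2\eps$ contains a triangle.
\end{itemize}

\begin{lemma}\label{lem:three}
The class $\mathcal G_n$ has a labelling of size $n/2+o(n)$ whose host $H$ satisfies $d_H(\phi_G(u),\phi_G(v))\ge\min(d_G(u,v),3)$ for all $G\in\mathcal G_n$ and $u,v\in V(G)$.
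\end{lemma}

\begin{proof}
Fix $0<\eps<\frac16$. Give each pair $uv$ of distinct vertices of $G$ the colour $\min(d_G(u,v),3)$. Call a triangle \emph{bad} if its colours are $1,1,3$. The colouring has no bad triangle.

Take a partition $V_1,\dots,V_r$ as above, and number the vertices so that the parts are intervals. If $i\ne j$ and $(V_i,V_j)$ is $\eps$-regular in every colour, let the \emph{palette} $P_{ij}$ be the non-empty set of colours of density at least $2\eps$ between $V_i$ and $V_j$. In all other cases, including $i=j$, let $P_{ij}=\{2\}$. By the second fact, no choice of colours from three palettes $P_{ij},P_{il},P_{jl}$ forms a bad triangle.

Call a pair of vertices \emph{exceptional} if its colour is not in its palette. There are $O(\eps n^2)$ exceptional pairs. So the set $Z$ of vertices lying in more than $\sqrt\eps\,n$ of them has size $O(\sqrt\eps\,n)$.

Let $w_{ij}=\log|P_{ij}|$. We claim that for each $K\subseteq\{1,\dots,r\}$, the sum of $w_{ij}$ over the unordered pairs in $K$ is at most $|K|^2/2$. This is clear if all these palettes have at most two colours. Suppose instead that $P_{ij}=\{1,2,3\}$ with $i,j\in K$, and let $l\ne i,j$. If one of $P_{il},P_{jl}$ contains 1, then the other is $\{2\}$. Otherwise both are subsets of $\{2,3\}$. In either case $w_{il}+w_{jl}\le2$. Removing $i$ and $j$ from $K$ thus decreases the sum by at most
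\[
\log3+2(|K|-2)\le\tfrac12|K|^2-\tfrac12(|K|-2)^2,
\]
and the claim follows by induction.

Since $|K|^2/2\le|K|\,r/2$, the max-flow min-cut theorem allows us to split each $w_{ij}$ between $i$ and $j$ so that every index receives at most $r/2$ in total. Give each pair of vertices between $V_i$ and $V_j$ the weight $w_{ij}$. Choose one of its two vertices as its \emph{owner}, independently at random in the proportions of this split, or arbitrarily if $w_{ij}=0$. By Hoeffding's inequality, for some outcome every vertex owns pairs of total weight at most $n/2+o(n)$. We fix such an outcome, depending only on the part sizes and the palettes.

The \emph{header} of $G$ consists of the part sizes, the palettes and $Z$. For distinct vertices $u$ and $v$, we say that $v$ \emph{knows} $u$ if
\begin{itemize}
\item $u\in Z$, or
\item $v\notin Z$, and the pair $uv$ is exceptional or owned by $v$.
\end{itemize}
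The label of $v$ records the header, the number of $v$, the vertices $u$ that $v$ knows, and the colours of the corresponding pairs $uv$. The header, the pairs from $v$ to $Z$, and the exceptional pairs recorded by $v$ take $O(\sqrt\eps\log(1/\eps)\,n)$ bits, colours included. The remaining owned pairs take their colours from their palettes, and need at most $n/2+o(n)$ bits. Letting $\eps$ tend to 0 slowly, we get size $n/2+o(n)$.

Distinct vertices of a graph have distinct labels. In every pair at least one vertex knows the other, so two labels that occur in a common graph determine the colour of their pair. In particular, the labels of a pair of colour 2 or 3 are not adjacent in $H$.

Suppose finally that the labels of a pair of colour 3 have a common neighbour in $H$. We then have three labels with the same header and distinct numbers. Any two of them occur in a common graph, and the three pairs have colours $1,1,3$. If two of the labels both knew the number of the third, then a graph in which these two occur together would contain a bad triangle. So each of the three is known by at most one of the others, and in particular none is in $Z$.

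In each of the three pairs at least one label knows the other, so in each pair exactly one does. Both vertices of an exceptional pair outside $Z$ know each other, so none of the three pairs is exceptional in a graph where it occurs. The colours $1,1,3$ therefore all come from the palettes, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Label each vertex with the pair of its labels from Lemmas~\ref{lem:add} and~\ref{lem:three}, and let $H$ be the host. It has at most $2^{n/2+o(n)}$ vertices. A walk in $H$ projects to a walk that is no longer in each of the two original hosts, which gives both inequalities. The first one shows that the labelling embeds $G$ as an induced subgraph, and that this subgraph is isometric if $G$ has diameter at most 3.
\end{proof}

\section{Conclusion}\label{sec:ccl}

The constant in Question~\ref{q} lies between $\frac12$ and $1.255$. The parameters in Section~\ref{sec:main} could be tuned slightly further. However, the cost~\eqref{eq:cost} charges at least one bit for each vertex of a branch, so every frame of the complete graph costs at least $n-o(n)$. Frames alone therefore cannot give a base smaller than 2. A natural intermediate goal is an isometric-universal graph on $2^{n+o(n)}$ vertices.

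Lemma~\ref{lem:three} passes this barrier by recording most distances at only one of their two ends. Its proof relies on a shortcut involving only three labels, any two of which occur in a common graph. This is no longer true for shortcuts of length 3. Do the $n$-vertex graphs of diameter at most 4 have an isometric-universal graph on $2^{n/2+o(n)}$ vertices? Can the additive error in Theorem~\ref{thm:opt} be reduced from 2 to 1?

\end{document}
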